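\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Upper large deviations for the chemical distance in planar supercritical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the upper large deviations of the graph distance $D$ in supercritical bond percolation on $\Z^2$. If $\mu$ denotes the time constant, then the event $\{\mu(x)+n\le D(0,x)<\infty\}$ has probability $e^{-\la n+o(n)}$, uniformly over $x\neq0$ with $|x|=O(n)$. Thus, the rate function exists for every size of the excess, it is linear, and it does not depend on the direction. The constant $\la$ is given by an optimization problem over finite rectangles, and the rate is attained by a condensate of sublinear diameter at one endpoint.
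\end{abstract}

\maketitle

\section{Introduction}

In a network whose links may fail, a message has to find its way around the missing links. The basic model for this situation is the \emph{chemical distance} $D(x,y)$, the length of a shortest open path in supercritical Bernoulli percolation. Its typical behavior is well understood. Antal and Pisztora \cite{AP} showed that it is comparable to the Euclidean distance, and Garet and Marchand \cite{GM04} showed that it is asymptotic to a deterministic norm $\mu$. We are interested in the rare event that two points are connected, but only by paths that are much longer than $\mu$ predicts.

Unusually short paths can be concatenated, so that the lower tail is accessible by subadditivity. There is no such argument for the upper tail, and already the existence of a rate is a problem. For first-passage percolation with bounded weights, the upper tail has volume order \cite{Kesten}, and the existence of the rate was proved by Basu, Ganguly and Sly \cite{BGS} under a regularity assumption. For a range of Weibull weights, Cosco and Nakajima \cite{CN} showed that the excess is instead created near the endpoints. For the chemical distance, Garet and Marchand \cite{GM07} proved that the upper tail decays exponentially in the distance. Dembin and Nakajima \cite{DN} then established the existence of the rate in dimensions $d\ge3$ for a sufficiently small relative excess, by relating the event to cut-points of the balls around the endpoints.

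To our knowledge, the planar case has remained open for every size of the excess. It has an additional difficulty. A wall of closed edges of macroscopic length has only an exponential cost in the plane. Hence, walls anywhere in the window compete with traps at the endpoints, and the two can be combined into labyrinths of arbitrary shape.

In this work, we settle the planar case. The rate exists for every excess, and each unit of excess length has the same price $\la$, whatever the direction and the distance between the endpoints. No macroscopic labyrinth is cheaper than the best one of sublinear diameter.

Our proof follows the condensation strategy that Hirsch and Willhalm \cite{HW}, building on \cite{Ch,CH}, used for power-weighted edge lengths. There, the small scores concentrate, the large scores are so few that their positions carry negligible entropy, and their cost is bounded by an optimization problem whose near-optimizers can be planted to give the lower bound. Here, the large dual clusters form the condensate. Since $D$ is not a sum of local scores, the main work is to bound its excess by such a sum without losing a constant factor. This rests on two observations. First, the clusters of a rectangle can be connected in series at a cost proportional to its perimeter. Second, a wall has two sides but only the shorter way around it is needed, while in a stack of parallel walls there is one corridor per wall. These two counts agree.

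Several tools have precedents. Bypassing defects along their boundary goes back to \cite{AP}. The Vitali covering of interfaces is borrowed from the theory of the Wulff crystal \cite{Cerf}, and copying pieces of a rare configuration is the idea behind \cite{BGS}. The merging of cycles in Lemma \ref{lem_wire} is a planar version of patching for traveling salesman tours \cite{Karp}.

Section \ref{sec_model} introduces the optimization problem and states the results. Section \ref{sec_app} gives two applications. The proofs are in Sections \ref{sec_proof1} and \ref{sec_proof2}.

\section{Model and main results}\label{sec_model}

We begin with notation. We write $|x|$ for the maximum norm on $\R^2$, use it for distances and diameters, and put $\La_s:=[-s,s]^2$. For a curve or a lattice path $\pi$, we write $|\pi|$ for its length. A \emph{box} is a rectangle $Q=[a,a']\times[c,c']$ with integers $a<a'$ and $c<c'$. We also regard it as a subgraph of $\Z^2$, and $|\partial Q|$ is its perimeter.

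Fix $p\in(1/2,1)$, and let each edge of $\Z^2$ be open independently with probability $p$. Constants denoted by $C$ depend only on $p$ and may change from line to line. Let $D(x,y)\in[0,\infty]$ be the minimal length of an open path from $x$ to $y$, and let $D_Q$ be the same quantity for paths in $Q$. A \emph{cluster of $Q$} is a component of the graph formed by the vertices and the open edges of $Q$. A \emph{dual cluster} is a component of the graph formed by the dual vertices and the duals of closed edges.

We use the following known results.
\begin{enumerate}
\item There is a norm $\mu$ on $\R^2$, with $|x|\le\mu(x)\le C|x|$, such that for every $\e>0$,
\begin{equation}\label{eq_GM}
\limsup_{|x|\to\infty}\frac1{|x|}\log\P\big(D(0,x)<\infty,\ |D(0,x)-\mu(x)|\ge\e\mu(x)\big)<0,
\end{equation}
see \cite{GM04,GM07}. By a union bound, for all $A,\e>0$,
\begin{equation}\label{eq_noshort}
\lim_{n\to\infty}\P\big(D(u,v)\ge\mu(u-v)-\e n\text{ for all }u,v\in\La_{An}\cap\Z^2\big)=1.
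\end{equation}
\item The number $N$ of vertices in the dual cluster of a given dual vertex satisfies
\begin{equation}\label{eq_dual}
\E[e^{c_1N}]<\infty
\end{equation}
for some $c_1>0$, see \cite[Theorems 6.75 and 11.11]{Grimmett}. We also use two standard consequences of \eqref{eq_dual} and planar duality. The complement of the unique infinite open cluster has only finite components, and a half-plane contains a unique infinite open cluster.
\end{enumerate}

To formulate the optimization problem, let $\CC$ be a cluster of a box $Q$. We define its \emph{span} and the \emph{score} of $Q$ by
\[
\operatorname{sp}(\CC):=\max_{u,v\in\CC\cap\partial Q}D_Q(u,v),\qquad \xi(Q):=\sum_{\CC\text{ cluster of }Q}\operatorname{sp}(\CC),
\]
where $\max\emptyset:=0$. Put $c_0:=60\log(1/(1-p))$ and
\begin{equation}\label{eq_lambda}
\la:=\inf_{Q,\,t>0}\frac{c_0|\partial Q|-\log\P(\xi(Q)\ge t)}{t}\in[0,\infty),
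\end{equation}
where $Q$ runs over all boxes. The term $c_0|\partial Q|$ pays for connecting the clusters in series. Thus, $\la$ is the lowest price per unit length at which a path can be stored in a box.

\begin{theorem}[Upper large deviations]\label{thm_main}
Let $p\in(1/2,1)$. Then, $0<\la<\infty$ and for every $A\ge1$,
\[
\lim_{n\to\infty}\ \max_{x\in\Z^2,\ 0<|x|\le An}\Big|\frac1n\log\P\big(\mu(x)+n\le D(0,x)<\infty\big)+\la\Big|=0.
\]
\end{theorem}

In particular, for every $x\in\Z^2\setminus\{0\}$ and every $r>0$,
\[
\lim_{n\to\infty}\frac1n\log\P\big((1+r)n\mu(x)<D(0,nx)<\infty\big)=-\la r\mu(x).
\]
Taking $x=e_1$ in Theorem \ref{thm_main} gives a description of the constant that does not involve $c_0$:
\begin{equation}\label{eq_neighbor}
\la=-\lim_{n\to\infty}\frac1n\log\P\big(n\le D(0,e_1)<\infty\big).
\end{equation}

Our second result says that the entire excess can be produced at the same rate within a negligible distance from the origin.

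\begin{theorem}[Cost of a point condensate]\label{thm_point}
Let $b_n$ be integers with $b_n/\sqrt n\to\infty$ and $b_n/n\to0$. Then,
\[
\lim_{n\to\infty}\frac1n\log\P\big(n\le D(0,\partial\La_{b_n})<\infty\big)=-\la.
\]
\end{theorem}

\begin{remark}
We do not claim that a point condensate is the only optimal scenario. Moreover, the proof is specific to the plane, and it says nothing about a large excess in dimensions $d\ge3$.
\end{remark}

\section{Applications of Theorem \ref{thm_main}}\label{sec_app}

\subsection{Exponential moments}
The logarithmic moment generating function is asymptotically linear up to the point where it blows up.

\begin{corollary}
Let $x\in\Z^2\setminus\{0\}$. If $0\le s<\la$, then
\[
\lim_{n\to\infty}\frac1n\log\E\big[e^{sD(0,nx)};D(0,nx)<\infty\big]=s\mu(x).
\]
If $s>\la$, then the expectation is infinite for every $n\ge1$.
\end{corollary}

\begin{proof}
Let $s<s'<\la$ and $\e>0$. For large $n$, Theorem \ref{thm_main} gives $\P(n\mu(x)+t\le D(0,nx)<\infty)\le e^{-s't}$ for all $t\ge\e n$. Hence, the expectation is at most $2e^{sn(\mu(x)+\e)}$. The lower bound follows from \eqref{eq_GM}, since $\P(D(0,nx)<\infty)$ is bounded away from $0$. For $s>\la$, apply Theorem \ref{thm_main} with the endpoint fixed and the excess tending to infinity.
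\end{proof}

\subsection{The longest detour in a window}
Let $M_n$ be the largest finite value of $D(u,v)$ over neighboring vertices $u,v\in\La_n$.

\begin{corollary}
As $n\to\infty$, we have $M_n/\log n\to2/\la$ in probability.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq_neighbor} and a union bound. Again by \eqref{eq_neighbor}, the event $\{t\le D(0,e_1)\le2t\}$ has probability $e^{-\la t+o(t)}$, and it depends only on $\La_{2t}$. There are at least $n^2/(Ct^2)$ independent translates of it in $\La_n$. For $t=(2-\e)\la^{-1}\log n$, one of them occurs with probability tending to $1$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof1}

We prove the upper bound in Section \ref{sec_up}. The lower bound and the positivity of $\la$ follow in Section \ref{sec_low}.

\subsection{Upper bound}\label{sec_up}

We state five lemmas, deduce the upper bound, and then prove the lemmas. By the definition of $\la$, every box $Q$ satisfies
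\begin{equation}\label{eq_box}
\P(\xi(Q)\ge t)\le\exp(c_0|\partial Q|-\la t),\qquad t\ge0.
\end{equation}

We describe the obstacles through the usual loop representation. Tile the plane by closed squares of side $1/2$ centered at the points of $(\frac12\Z)^2$. A tile is \emph{black} if its center is a vertex of $\Z^2$ or the midpoint of an open edge, and \emph{white} otherwise. At each tile corner, a vertex tile lies diagonally opposite to a face tile, so that no checkerboard pattern occurs. Therefore, the black components have connected interiors and correspond to the open clusters, while the white components correspond to the dual clusters. The boundary between the colors is a disjoint union of simple closed curves, which we call \emph{loops}.

An open edge meets no loop, and a closed edge crosses loops at two points. The loops that bound a dual cluster with $k$ vertices have total length at most $6k$, and their diameters lie in $[1/2,k]$.

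The \emph{shadow} of a black set $W$ is the graph formed by the vertices and the open edges, with their endpoints, whose tiles meet $W$. If $W$ is connected, then so is its shadow. The shadow of the black part of a lattice path contains only edges of that path. The shadow of one side of a tile has at most $6$ edges.

\begin{lemma}[Bypassing loops]\label{lem_bypass}
Let $\pi$ be a finite path along lattice edges, possibly starting or ending inside an edge, whose endpoints lie in the interior of the same black component. Then, there are distinct loops $\ell_1,\dots,\ell_k$ and points $y_i,y_i'\in\ell_i\cap\pi$ with the following property. Whichever of the two arcs of $\ell_i$ between $y_i$ and $y_i'$ is chosen for each $i$, the union of these arcs and the black part of $\pi$ connects the endpoints of $\pi$.
\end{lemma}

From now on, fix $A\ge1$ and put $K:=\max\{2A+4,\,12(\la+1)/c_1\}$. Let $\LL_n$ be the set of loops that meet $\La_{2Kn}$. The next lemma bounds the size of the condensate.

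\begin{lemma}[Total length of large loops]\label{lem_large}
For large $n$, with probability at least $1-2e^{-(\la+1)n}$, the loops in $\LL_n$ of diameter at least $\sqrt n$ have total length at most $Kn$.
\end{lemma}

In contrast, the small loops cause no macroscopic delay as long as we may shift our route slightly.

\begin{lemma}[Contribution of small loops]\label{lem_small}
For every $\eta\in(0,1)$ there is $\delta\in(0,\eta)$ such that, for large $n$, the following holds with probability at least $1-2e^{-(\la+1)n}$. For all $k\le3$ and $y_0,\dots,y_k\in\La_{Kn}$, there is a lattice path $\pi$, the concatenation of paths $\pi_1,\dots,\pi_k$, such that
\begin{enumerate}
\item[a)] $\pi_i$ starts within distance $\eta n$ of $y_{i-1}$, ends within distance $\eta n$ of $y_i$, and stays within distance $\eta n$ of the segment $[y_{i-1},y_i]$;
\item[b)] $|\pi|\le\sum_{i\le k}\mu(y_i-y_{i-1})+\eta n$;
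\item[c)] the loops of diameter less than $\delta n$ that meet $\pi$ have total length at most $\eta n$.
\end{enumerate}
\end{lemma}

The bound \eqref{eq_box} is useless along a macroscopic wall, where the perimeter and the score have the same order. There, we use a second kind of cell. Let $\e\in(0,1/100)$. A \emph{strip} of width $b$ is a box $R=[a,a+b]\times[c-b,c+b]$ together with a vector $z_R=(b,b')\in\Z^2$, where $|b'|\le b$. Its \emph{axis} is the line through the center of $R$ in direction $z_R$. Its \emph{band} consists of the points of $R$ within vertical distance $\e b$ of the axis. Its \emph{core} consists of the points of $R$ at distance at least $5\e b$ from both vertical sides. We also admit the images of strips under exchange of the coordinates, and then read words such as ``vertical'' and ``above'' accordingly.

A cluster of $R$ is \emph{enclosed} if it lies in the band. The strip is \emph{blocked} if no open path in $R$ joins a vertex above the band to a vertex below it. Its score is
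\[
\zeta(R):=\mathbf 1\{R\text{ is blocked}\}\Big(\mu(z_R)+\sum_{\CC\text{ enclosed}}\operatorname{sp}(\CC)\Big).
\]

\begin{lemma}[Cost of a strip]\label{lem_strip}
For every $\e\in(0,1/100)$ there is $b_0$ such that all strips of width $b\ge b_0$ satisfy
\[
\P(\zeta(R)\ge t)\le e^{-(\la-C\e)t},\qquad t\ge0.
\]
\end{lemma}

Let $\BB$ be a family of loops, which we identify with their union. We call $\BB$ \emph{straight} in a strip $R$ of width $b$ if
\begin{enumerate}
\item[(S1)] $\BB\cap R$ lies in the band and contains an arc joining the two vertical sides;
\item[(S2)] every arc in $\BB\cap R$ with both endpoints on one vertical line stays within distance $\e b$ of that line.
\end{enumerate}
The last lemma is deterministic. It covers the condensate by a bounded number of cells.

\begin{lemma}[Covering of large loops]\label{lem_cover}
For $\e\in(0,1/100)$ and $\delta\in(0,1]$ there is $\rho\in(0,1)$ such that the following holds for large $n$. Let $x\in\La_{Kn}$, and let $\BB$ be a family of loops in $\La_{3Kn}$ of total length at most $Kn$, each of diameter at least $\delta n$. Then, there are pairwise disjoint strips, and closed axis-parallel squares that avoid the strips and have disjoint interiors, such that
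\begin{enumerate}
\item[a)] all strips and squares lie in $\La_{4Kn}$ and have sides of length at least $\rho n$;
\item[b)] in each strip, $\BB$ is straight and has length at most $\e\delta n$;
\item[c)] the squares have total perimeter at most $\e n$ and cover $\La_{\rho n}\cup(x+\La_{\rho n})$;
\item[d)] the part of $\BB$ outside the squares and the cores has length at most $20K\e n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound of Theorem \ref{thm_main}]
We may assume $\la>0$. Let $\e$ be so small that the exponent $\la-C\e$ in Lemma \ref{lem_strip} is positive.

\medskip
\noindent\textbf{Step 1: choice of the cells.}
Put $J:=\lceil1/\e\rceil$ and $\delta_0:=1$. Given $\delta_j$ with $j<J$, let $\rho_j$ be provided by Lemma \ref{lem_cover}. Then, let $\delta_{j+1}$ be provided by Lemma \ref{lem_small} for $\eta_j:=\e\rho_j/10$. By decreasing it, we may assume that $\delta_{j+1}<\delta_j$. Let $G_n$ be the event that the conclusion of Lemma \ref{lem_large} and these $J$ instances of Lemma \ref{lem_small} hold. For large $n$,
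\begin{equation}\label{eq_good}
\P(G_n^c)\le2(J+1)e^{-(\la+1)n}.
\end{equation}

Suppose that $G_n$ occurs, that $0<|x|\le An$, and that $D(0,x)<\infty$. By the pigeonhole principle, there is $j<J$ such that the loops in $\LL_n$ with diameter in $[\delta_{j+1}n,\delta_jn)$ have total length at most $K\e n$. We call them \emph{medium}. The other loops in $\LL_n$ are \emph{small} or \emph{big}, according to their diameter. Write $\delta,\rho,\eta$ for $\delta_j,\rho_j,\eta_j$, and apply Lemma \ref{lem_cover} to the family $\BB$ of big loops. By (S1), every strip is blocked, and the widths $b_R$ satisfy
\begin{equation}\label{eq_widths}
\eta n\le\e b_R/10,\qquad b_R\le\e\delta n,\qquad\sum_Rb_R\le Kn.
\end{equation}

From each square, take the lattice points in its interior and delete those on the vertical lines through $0$ and $x$. After discarding degenerate rectangles, this leaves at most three boxes per square. These boxes $Q$ and the strips $R$ are our \emph{cells}. The cells are pairwise disjoint and contain neither $0$ nor $x$, and $\sum_Q|\partial Q|\le3\e n$. Moreover, all but $C\e n$ of the edges within distance $1$ of the squares lie in one of the boxes $Q$.

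In the next two steps, we show that
\begin{equation}\label{eq_key}
D(0,x)\le\mu(x)+\sum_Q\xi(Q)+\sum_R\zeta(R)+CK\e n.
\end{equation}

\medskip
\noindent\textbf{Step 2: the arcs in a strip.}
Let $R$ be one of the strips and $b$ its width. By \eqref{eq_widths}, it contains no entire big loop. Hence, the components of $\BB\cap R$ are disjoint arcs in the band with endpoints on the vertical sides. By (S2), those with both endpoints on the same side stay within distance $\e b$ of it. We call the other components \emph{crossings}. They are ordered from bottom to top. A crossing is \emph{exposed} if it is the highest one and has black directly above it, or if it is the lowest one and has black directly below it. Thus, each strip has at most two exposed crossings.

The shadow of a crossing $\alpha$ that is not exposed lies in an enclosed cluster. Indeed, suppose that black is above $\alpha$. Then, there is a higher crossing $\alpha'$, and the shadow of $\alpha$ is a connected subgraph of $R$ between $\alpha$ and $\alpha'$. Since open edges meet no loop, its whole cluster in $R$ lies between $\alpha$ and $\alpha'$, and therefore in the band. The other case is symmetric.

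Next, let $\alpha$ be exposed, say the highest crossing with black above it, and assume that $R\subseteq\La_{Kn}$. We construct a substitute for $\alpha$. Consider the two vertical lines in $R$ at distance $2\e b$ from the vertical sides. Let $y_0,y_1$ be the points on the left line at vertical distance $3\e b$ below and above the axis, respectively. Let $y_2,y_3$ be the points on the right line at vertical distance $3\e b$ above and below the axis. Let $\pi^\alpha=\pi_1\pi_2\pi_3$ be the path from Lemma \ref{lem_small}. By \eqref{eq_widths}, it lies in $R$, we have $|\pi^\alpha|\le\mu(z_R)+C\e b$, and the small loops meeting it have total length at most $\e b$.

The path $\pi_2$ lies above the band, whereas $\pi^\alpha$ starts and ends below it. Let $u$ be the last point of $\pi_1$ on $\BB$ and $u'$ the first point of $\pi_3$ on $\BB$. The distances of these points from the respective vertical sides lie in $[1.9\e b,2.1\e b]$, so both belong to crossings. Between $u$ and $u'$, the path avoids $\BB$ and runs above all crossings. Hence, $u,u'\in\alpha$, and just after $u$ and just before $u'$ the path is in the interior of the black component bordered by $\alpha$. By Lemma \ref{lem_bypass}, the points $u$ and $u'$ are connected by the black part of $\pi^\alpha$ together with the small and medium loops meeting it.

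By (S2), the part of $\alpha$ from its left end to $u$ avoids the core, and so does the part from $u'$ to its right end. Adding these two parts, we obtain a connected black set that contains both ends of $\alpha$. This is the \emph{substitute} for $\alpha$.

\medskip
\noindent\textbf{Step 3: a route from $0$ to $x$.}
Let $\pi^0$ be the path from Lemma \ref{lem_small} for the segment $[0,x]$. Extend it to $0$ and $x$ by lattice paths in $\La_{\eta n}$ and $x+\La_{\eta n}$. These extensions and the small loops that meet them are covered by the squares. Apply Lemma \ref{lem_bypass} to the extended path.

Give each exposed crossing of a strip $R$ the weight $\mu(z_R)$. For each big loop among $\ell_1,\dots,\ell_k$, choose the arc between $y_i$ and $y_i'$ for which the exposed crossings contained in it have the smaller total weight. For the other loops, choose either arc. The loops are distinct and each strip has at most two exposed crossings. Therefore, the exposed crossings contained in the chosen arcs have total weight at most
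\begin{equation}\label{eq_half}
\tfrac12\sum_R2\mu(z_R)=\sum_R\mu(z_R).
\end{equation}
Replace each of them by its substitute. This is possible because each big $\ell_i$ meets $\La_{(A+1)n}$ and has diameter at most $Kn/2$, so that the strips meeting it lie in $\La_{Kn}$.

We obtain a connected black set $W$ that contains $0$ and $x$. It is covered by the following sets.
\begin{enumerate}
\item The black parts of $\pi^0$ and of the paths $\pi^\alpha$ that we used, and the small loops meeting these paths. By \eqref{eq_widths} and \eqref{eq_half}, their shadows have at most $\mu(x)+\sum_R\mu(z_R)+CK\e n$ edges.
\item The medium loops, the part of $\BB$ outside the squares and the cores, and the crossings that contain one of the points $y_i,y_i'$. There are at most $2K/\delta$ such crossings, each of length at most $\e\delta n$. Hence, all these sets have total length at most $CK\e n$. The boundaries of the cores and squares cut at most $CK\e n$ tile sides of $\BB$. Thus, the shadows have at most $CK\e n$ edges.
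\item The black parts of the squares. All but $C\e n$ edges of their shadows lie in the boxes $Q$.
\item The crossings that are not exposed. Their shadows lie in enclosed clusters.
\end{enumerate}

Let $H$ be the union of the shadow of $W$, all clusters of the boxes $Q$, and all enclosed clusters of the strips. Let $\gamma$ be a shortest path from $0$ to $x$ in $H$, and let $\CC$ be one of these clusters that is visited by $\gamma$. Since $\gamma$ is open and its endpoints lie in no cell, its first and last vertices in $\CC$ lie on the boundary of the cell. Since $\CC\subseteq H$, the part of $\gamma$ between them has length at most $\operatorname{sp}(\CC)$. In particular, $\gamma$ has at most $\operatorname{sp}(\CC)$ edges in $\CC$. Outside these clusters, $H$ has at most $\mu(x)+\sum_R\mu(z_R)+CK\e n$ edges. As all strips are blocked, this proves \eqref{eq_key}.

\medskip
\noindent\textbf{Step 4: the union bound.}
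By Lemma \ref{lem_cover} a), the number of cells is bounded by some $m$ that does not depend on $n$ or $x$. Hence, there are at most $n^{Cm}$ possible families of cells when $n$ is large. On $G_n\cap\{\mu(x)+n\le D(0,x)<\infty\}$, the scores of one of these families add up to at least $(1-CK\e)n$.

For a fixed family, the scores are independent because the cells are disjoint. We sum over the values of their integer parts, truncated at $n$, and apply \eqref{eq_box} and Lemma \ref{lem_strip}. Together with \eqref{eq_good}, this gives
\begin{align*}
\P\big(\mu(x)+n\le D(0,x)<\infty\big)&\le2(J+1)e^{-(\la+1)n}\\
&\quad+n^{Cm}\exp\Big(3c_0\e n-(\la-C\e)\big((1-CK\e)n-m\big)\Big)
\end{align*}
for large $n$, uniformly in $0<|x|\le An$. Since $K$ does not depend on $\e$, letting $n\to\infty$ and then $\e\downarrow0$ proves the upper bound.
\end{proof}

It remains to prove Lemmas \ref{lem_bypass}--\ref{lem_cover}.

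\begin{proof}[Proof of Lemma \ref{lem_bypass}]
Let $U$ be the interior of the black component. If $\pi$ meets no loop, there is nothing to prove. Otherwise, let $\ell_1$ be the first loop that it meets, and let $y_1,y_1'$ be its first and last points on $\ell_1$. The loop $\ell_1$ borders $U$. Since $U$ is connected, it lies on one side of the Jordan curve $\ell_1$. After $y_1'$, the path stays on the side that contains its terminal point, so it immediately reenters $U$. Repeat the argument from there. The loop $\ell_1$ is never met again.
\end{proof}

For the next two proofs, let $V$ be the set of dual vertices in $\La_{2Kn+1}$, so that $\#V\le25K^2n^2$. Every loop in $\LL_n$ bounds a dual cluster that meets $V$. For a nondecreasing function $g\ge0$, let $S_g$ be the sum of $g(\#\CC^*)$ over the dual clusters $\CC^*$ meeting $V$. We reveal these clusters one after another. Given the previous ones, the size of the next one is stochastically dominated by $N$. Hence,
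\begin{equation}\label{eq_dom}
\E[e^{aS_g}]\le\E[e^{ag(N)}]^{\#V},\qquad a\ge0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem_large}]
Take $g(k):=k\mathbf 1\{k\ge\sqrt n\}$ and $a:=c_1/2$. By \eqref{eq_dual}, we have $\E[e^{ag(N)}]\le1+Ce^{-c_1\sqrt n/2}$, so that \eqref{eq_dom} is at most $2$ for large $n$. The total length in question is at most $6S_g$, and $\P(6S_g>Kn)\le2e^{-c_1Kn/12}\le2e^{-(\la+1)n}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_small}]
We construct two likely events and then shift the route at random. The constants are chosen in the order $\theta,M,\delta,\theta',s$, and none of them depends on $n$.

For $\theta>0$, choose $M$ such that $25K^2\,\E[N^2e^{c_1N/2};N>M]\le\theta/2$. Take $g(k):=k\min\{k,\delta n\}\mathbf 1\{k>M\}$ and $a:=c_1/(2\delta n)$. Since $e^y\le1+ye^y$ and $ag(N)\le c_1N/2$, the bound \eqref{eq_dom} gives $\E[e^{aS_g}]\le e^{a\theta n^2/2}$. Therefore,
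\[
\P(S_g>\theta n^2)\le e^{-c_1\theta n/(4\delta)}\le e^{-(\la+1)n}
\]
if $\delta$ is small enough. Let $\LL'$ consist of the loops in $\LL_n$ of length greater than $6M$ and diameter less than $\delta n$. On $\{S_g\le\theta n^2\}$, we have
\begin{equation}\label{eq_weighted}
\sum_{\ell\in\LL'}|\ell|\diam(\ell)\le6\theta n^2.
\end{equation}

Next, let $\theta'\in(0,1)$. A \emph{piece} is a lattice path of $s$ steps that is monotone in both coordinates. A piece from $u$ to $v$ is \emph{good} if an open path of length at most $\mu(v-u)+\theta's$ joins one of its first $\lfloor\sqrt s\rfloor$ vertices to one of its last $\lfloor\sqrt s\rfloor$ vertices. The complement of the infinite cluster has finite components. Hence, both groups of vertices meet the infinite cluster with probability tending to $1$ as $s\to\infty$, uniformly over all pieces. By \eqref{eq_GM} and a union bound over at most $s$ pairs, we can choose $s\ge(\theta')^{-2}$ such that every piece is bad with probability at most $\theta'/(50K^2)$.

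There are at most $4^s$ pieces up to translation, and goodness depends only on the edges within distance $Cs$ of the piece. We split the translates of each piece into boundedly many independent classes and apply Hoeffding's inequality. Thus, for some $c>0$ and large $n$, with probability at least $1-e^{-cn^2}$,
\begin{equation}\label{eq_pieces}
\text{each piece has at most $\theta'n^2$ bad translates that start in $\La_{2Kn}$.}
\end{equation}

Assume \eqref{eq_weighted} and \eqref{eq_pieces}, and let $y_0,\dots,y_k$ be given. Round these points to the lattice and join them by monotone lattice paths within distance $2$ of the segments. The concatenation $\sigma$ satisfies $|\sigma|\le CKn$. Cut each of the $k$ paths into pieces and a remainder of fewer than $s$ steps. Let $U$ be uniform on $\La_{\eta n/2}\cap\Z^2$. In every good piece of $\sigma+U$, replace the middle part by the open path from the definition. The resulting path $\pi$ satisfies a) for large $n$.

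Let $Y$ be the number of steps of $\sigma+U$ that were not replaced, and let $Z$ be the total length of the loops in $\LL'$ that meet $\sigma+U$. The endpoints of the pieces are within distance $2$ of the shifted segments, so that
\[
|\pi|\le\sum_{i\le k}\mu(y_i-y_{i-1})+CK\theta'n+Y.
\]
Since open edges meet no loop, the total length in c) is at most $12MY+Z$.

By \eqref{eq_pieces}, each piece of $\sigma+U$ is bad with probability at most $C\theta'/\eta^2$. Hence, the average of $Y$ over $U$ is at most $CK\theta'n/\eta^2+3s$. A fixed loop $\ell$ meets $\sigma+U$ only if $U$ is within distance $\diam(\ell)+2$ of one of three lines. This has probability at most $C\diam(\ell)/(\eta n)$. By \eqref{eq_weighted}, the average of $Z$ is thus at most $C\theta n/\eta$.

We first take $\theta$ small depending on $\eta$, and then $\theta'$ small depending on $\eta$, $K$ and $M$. For large $n$, the average of $CK\theta'n+(12M+1)Y+Z$ is then at most $\eta n$. Therefore, some value of $U$ yields both b) and c).
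\end{proof}

The proof of Lemma \ref{lem_strip} stacks independent copies of the band. Each gap between two copies is a further corridor, which accounts for the term $\mu(z_R)$ in the score.

\begin{proof}[Proof of Lemma \ref{lem_strip}]
Let $R=[a,a+b]\times[c-b,c+b]$ and $z:=z_R$. Since $\zeta(R)$ takes no values in $(0,\mu(z))$, we may assume that $t\ge\mu(z)\ge b$.

For large $b$, the band contains at most $5\e b$ vertices of the vertical sides. For a set $P$ of such vertices, let $E_P$ be the event that $R$ is blocked, that all clusters of $R$ meeting $P$ are enclosed, and that their spans add up to at least $t-\mu(z)$. These events cover $\{\zeta(R)\ge t\}$. Hence, we can fix a deterministic $P$ with
\begin{equation}\label{eq_ports}
\P(E_P)\ge2^{-5\e b}\,\P(\zeta(R)\ge t).
\end{equation}
The event $E_P$ depends only on the edges of $R$ with an endpoint in the band.

Put $m:=\lceil1/\e\rceil$ and translate the band by $(0,i\lceil5\e b\rceil)$ for $0\le i<m$. For large $b$, these bands lie in $Q:=[a,a+b]\times[c-b,c+7b]$, and they are separated by $m-1$ gaps of vertical width at least $3\e b$. Let $E$ be the event that all $m$ translates of $E_P$ occur, so that $\P(E)=\P(E_P)^m$. Let $\mathcal U$ be the union of the clusters of $Q$ that meet a translate of $P$. We consider two more events.
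\begin{itemize}
\item $F_1$: each gap contains an open path joining the vertical sides of $Q$.
\item $F_2$: every open path in $Q$ that avoids $\mathcal U$, with endpoints $u$ and $v$, has length at least $\mu(u-v)-\e b$.
\end{itemize}

The event $F_1$ is independent of $E$. If it fails, then a dual cluster of diameter at least $\e b$ meets $Q$. By \eqref{eq_dual}, we get $\P(F_1\mid E)\ge3/4$ for large $b$.

To treat $F_2$, condition on a value of $\mathcal U$ that is compatible with $E$. The edges of $Q$ that are not incident to $\mathcal U$ keep their product law. By \eqref{eq_noshort}, the conditional probability of $F_2$ is at least $3/4$ for large $b$, whatever the value of $\mathcal U$. The only remaining requirement of $E$ is that all bands are blocked. Both this event and $F_2$ are decreasing in the remaining edges. Thus, the Harris inequality gives $\P(F_2\mid E)\ge3/4$. Altogether, $\P(E\cap F_1\cap F_2)\ge\P(E_P)^m/2$.

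On $E\cap F_1\cap F_2$, the paths in the gaps belong to distinct clusters of $Q$, because the bands are blocked. These clusters avoid $\mathcal U$, which lies in the bands. The endpoints of each of the paths differ by a vector within distance $C\e b$ of $z$. Hence, by $F_2$, each of these $m-1$ clusters has span at least $\mu(z)-C\e b$. Adding the spans of the clusters in $\mathcal U$ gives
\[
\xi(Q)\ge m(t-\mu(z))+(m-1)(\mu(z)-C\e b)\ge(1-C\e)mt.
\]
Since $|\partial Q|=18b$, the bound \eqref{eq_box} yields
\[
\P(E_P)^m\le2\exp\big(18c_0b-\la(1-C\e)mt\big).
\]
We take the $m$th root and use \eqref{eq_ports}, $1/m\le\e$ and $b\le t$ to conclude.
\end{proof}

For Lemma \ref{lem_cover}, let $\HH^1$ be the one-dimensional Hausdorff measure. We use the area formula $\int_E|f'|=\int\#(E\cap f^{-1}(y))\,\HH^1(dy)$ for Lipschitz curves $f$. We also use Vitali's covering theorem \cite[Theorem 1.10]{Falconer}: if each point of a measurable set $E$ lies in arbitrarily small members of a family of closed sets of positive diameter, then the family contains a disjoint sequence $(U_i)$ with $\sum_i\diam(U_i)=\infty$ or $\HH^1(E\setminus\bigcup_iU_i)=0$.

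\begin{proof}[Proof of Lemma \ref{lem_cover}]
Suppose that the assertion fails. Then, there are $n_k\to\infty$, points $x_k$ and families $\BB_k$ that admit no such cover with $\rho=1/k$. Each family has at most $K/\delta$ loops, so we may assume that their number is constant. Parametrize the loops of $n_k^{-1}\BB_k$ at constant speed by copies of $\R/\Z$. The speeds are at most $K$. Along a subsequence, the speeds converge, $x_k/n_k\to\bar x$, and the parametrizations converge uniformly to a Lipschitz map $f$ on a finite union of circles.

Let $\Gamma$ be the image of $f$, so that $\HH^1(\Gamma)\le K$. The length measures of $n_k^{-1}\BB_k$ converge weakly to a measure $\nu$ of mass at most $K$. It is the image under $f$ of a multiple of Lebesgue measure on each circle.

By the area formula, $\HH^1$-almost every $y\in\Gamma\setminus\{0,\bar x\}$ has finitely many preimages $t_1,\dots,t_q$, and $f$ has a nonzero derivative at each of them. We may also require these derivatives to be parallel. Indeed, a pair $(s,t)$ with $f(s)=f(t)$ and linearly independent derivatives is an isolated solution of $f(s)=f(t)$, so there are only countably many such pairs.

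Fix such a point $y$. After exchanging the coordinates if necessary, the common tangent has slope in $[-1,1]$. Let $R_y(\beta)$ be the closed rectangle of width $\beta$ and height $2\beta$ centered at $y$. By compactness and since the derivatives are nonzero, there is $L$ such that, for small $\beta$, the preimage of $R_y(2\beta)$ lies in the disjoint intervals $(t_i-L\beta,t_i+L\beta)$. Uniformly on these intervals,
\begin{equation}\label{eq_linear}
f(t)=y+(t-t_i)f'(t_i)+o(\beta)\qquad\text{as }\beta\downarrow0.
\end{equation}
Thus, $f$ passes through the rectangle in $q$ nearly uniform motions along the tangent. For all sufficiently small $\beta$, this has three consequences.
\begin{enumerate}
\item[(i)] $\nu(R_y(2\beta))<\e\delta$.
\item[(ii)] The points of $R_y(\beta)$ within distance $6\e\beta$ of its vertical sides have $\nu$-mass at most $13\e\,\nu(R_y(\beta))$.
\item[(iii)] For large $k$, the family $\BB_k$ is straight in a strip obtained by rounding $n_kR_y(\beta)$ and the tangent direction.
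\end{enumerate}
To see (iii), take $\beta$ small and then $k$ large, so that on each interval the $k$th parametrization is within $\e\beta/10$ of the linear motion in \eqref{eq_linear}. This gives (S1). If the first coordinate takes the same value at two times, then that of the linear motion changes by at most $\e\beta/5$ between them. This gives (S2).

Each of these rectangles satisfies $\HH^1(\Gamma\cap R_y(\beta))\ge\beta$. Hence, the diameters in a disjoint sequence of them are summable. By Vitali's theorem, there are finitely many disjoint rectangles satisfying (i)--(iii) whose union $O$ avoids $0$ and $\bar x$ and satisfies $\HH^1(\Gamma\setminus O)<\e/100$.

Let $O'\subseteq O$ be the open set obtained by removing the boundaries of the rectangles and the margins described in (ii). The set $\Gamma$ meets the boundary of each rectangle only in these margins. Thus, $\nu(O\setminus O')\le13K\e$. Choose $\tau\in(0,1)$, smaller than the distances of $0$ and $\bar x$ from $O$, such that the points outside $O'$ within distance $\tau$ of $O$ have $\nu$-mass at most $14K\e$.

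Let $F$ consist of $0$, $\bar x$ and the points of $\Gamma$ at distance at least $\tau$ from $O$. It is compact and $\HH^1(F)<\e/100$. Therefore, it is covered by finitely many open sets that meet $F$, have diameters at most $\tau/10$, and whose diameters add up to at most $\e/50$. Cover each of them by at most four dyadic squares of side at most twice its diameter, and keep only the maximal squares. They have disjoint interiors and total perimeter less than $\e$. They cover a neighborhood of $F$ and have positive distance from $O$.

Now scale the squares and rectangles by $n_k$, and round the rectangles to strips. For large $k$, properties a) and c) hold with $\rho=1/k$, and b) follows from (i) and (iii). The complement of $O'$ and of the interior of the union of the squares is closed and has $\nu$-mass at most $14K\e$. Moreover, the cores contain $\BB_k\cap n_kO'$ for large $k$. Hence, d) follows from weak convergence. This contradicts the choice of $\BB_k$.
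\end{proof}

\subsection{Lower bound}\label{sec_low}

We store the excess in a small box next to the origin and let the rest of the plane behave typically. For a box $Q$, put $Q^{(i)}:=Q+\La_i$. The \emph{frame} of $Q$ is the set of edges with an endpoint in $Q^{(3)}\setminus Q$. It has at most $4(3|\partial Q|+48)\le60|\partial Q|$ edges. Since $1-p<p$, any prescribed configuration of the frame has probability at least $e^{-c_0|\partial Q|}$.

\begin{lemma}[Connection in series]\label{lem_wire}
Let $u,v$ be distinct vertices of $\partial Q^{(3)}$. For every configuration in $Q$, the states of the other edges of $Q^{(3)}$ can be chosen such that $\xi(Q)\le D_{Q^{(3)}}(u,v)<\infty$.
\end{lemma}

\begin{lemma}[Nearly optimal boxes at all scales]\label{lem_scale}
For every $\kappa>0$ there are boxes $Q_n$ with $|\partial Q_n|=O(\sqrt n)$ and
\[
\P(\xi(Q_n)\ge n)\ge\exp\big(-(\la+\kappa)n-O(\sqrt n)\big),
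\]
where the implied constants depend on $p$ and $\kappa$.
\end{lemma}

\begin{proof}[Proof of the lower bound of Theorem \ref{thm_main}]
By lattice symmetry, we may assume that $x$ lies in the half-plane $\mathbb H:=\{z\in\Z^2\colon z_1\ge1\}$. Put $n':=\lceil(1+2\kappa)n\rceil$ and $y:=e_1+e_2$. Let $Q$ be the translate of $Q_{n'}$ for which $0$ is the lower right corner of $Q^{(3)}$.

Let $E_1$ be the event that $n'\le D_{Q^{(3)}}(0,e_2)<\infty$ and that $\{e_2,y\}$ is the only open edge leaving $Q^{(3)}$. By Lemmas \ref{lem_wire} and \ref{lem_scale},
\begin{equation}\label{eq_E1}
\P(E_1)\ge e^{-c_0|\partial Q|}\,\P(\xi(Q)\ge n')\ge\exp\big(-(\la+\kappa)n'-O(\sqrt n)\big).
\end{equation}

Let $E_2$ be the event that $y$ is connected to $x$ in $\mathbb H$, and that every open path from $y$ to $x$ avoiding $Q^{(3)}$ has length at least $\mu(x-y)-\kappa n$. It is independent of $E_1$. Let $\theta_{\mathbb H}>0$ be the probability that $y$ belongs to the infinite cluster of $\mathbb H$. For $x$, this probability is at least as large, because $\mathbb H$ contains a translate of itself with $x$ on its boundary. By the Harris inequality and \eqref{eq_noshort}, we get $\P(E_2)\ge\theta_{\mathbb H}^2/2$ for large $n$, uniformly in $x$.

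On $E_1\cap E_2$, we have for large $n$ that
\[
\infty>D(0,x)\ge n'+\mu(x-y)-\kappa n\ge\mu(x)+n.
\]
Using \eqref{eq_E1} and letting $\kappa\downarrow0$ proves the lower bound.

Finally, we show that $\la>0$. If $1<D(0,e_1)<\infty$, then Lemma \ref{lem_bypass} bounds $D(0,e_1)$ by $C$ times the size of the dual cluster that crosses the edge $\{0,e_1\}$. By \eqref{eq_dual}, the probability $\P(n\le D(0,e_1)<\infty)$ therefore decays exponentially. Comparing this with the lower bound for $x=e_1$ gives $\la>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_wire}]
If $\xi(Q)=0$, we simply open $\partial Q^{(3)}$. Otherwise, choose in each cluster of positive span two vertices of $\partial Q$ that realize the span. Number all chosen vertices by $1,\dots,2k$ in their order along $\partial Q$. The clusters define a perfect matching of $\{1,\dots,2k\}$, which we call the inner matching.

Every partition of $\{1,\dots,2k\}$ into intervals of even size defines an outer matching as follows. In an interval $[i,j]$, we form the \emph{long} pair $(i,j)$ and the \emph{short} pairs $(i+1,i+2),\dots,(j-2,j-1)$. The union of the inner and the outer matching consists of disjoint cycles. We claim that some partition produces a single cycle.

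Start with the intervals $\{2i-1,2i\}$. Suppose that $1,\dots,2i$ already lie on one cycle, and let $[h,2i]$ be the interval that contains $2i$. If the pair $(2i+1,2i+2)$ lies on the same cycle, we do nothing. Otherwise, we merge the two intervals. This replaces the pairs $(h,2i)$ and $(2i+1,2i+2)$ by $(2i,2i+1)$ and $(h,2i+2)$, and thereby joins the two cycles. The claim follows by induction.

Attach to each chosen vertex a straight outward ray of three edges, taking the horizontal one at a corner. The rays are disjoint and meet $\partial Q^{(1)}$, $\partial Q^{(2)}$ and $\partial Q^{(3)}$ in the same cyclic order. For each short pair, open the first edge of both rays and the arc of $\partial Q^{(1)}$ from the earlier ray to the later one. For each long pair except the first, open the first two edges of both rays and the corresponding arc of $\partial Q^{(2)}$. For the first long pair, open both rays entirely. Since the cycle $\partial Q^{(3)}$ is $2$-connected, it contains two disjoint paths that link the tips of these two rays to $\{u,v\}$. Open these paths too, and close all remaining edges of $Q^{(3)}$ that are not in $Q$.

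All these connections are vertex-disjoint, and they arrange the $k$ clusters in a chain from $u$ to $v$. Thus, $u$ and $v$ are connected in $Q^{(3)}$, and every open path between them in $Q^{(3)}$ traverses each of the clusters from one chosen vertex to the other.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_scale}]
By \eqref{eq_lambda}, there are a box $Q$ and $t>0$ with $e^{-c_0|\partial Q|}\,\P(\xi(Q)\ge t)\ge e^{-(\la+\kappa)t}$. Put $m:=\lceil\sqrt{n/t}\rceil$. Let $Q_n$ be a box whose vertex set is partitioned into an $m\times m$ array of translates of $Q^{(3)}$.

We require the score to be at least $t$ in each of the $m^2$ translates of $Q$. Given the configurations there, we prescribe the frames. Inside each translate of $Q^{(3)}$, we apply Lemma \ref{lem_wire} to its two lower corners. Between different translates, we open exactly the edges that join a lower right corner to the lower left corner of the next translate in the row.

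The probability of all this is at least $e^{-(\la+\kappa)tm^2}$. Each row then contains its own cluster of $Q_n$ with span at least $mt$, so that $\xi(Q_n)\ge m^2t\ge n$. Since $m^2t=n+O(\sqrt n)$, the assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm_point}}\label{sec_proof2}

\begin{proof}[Proof of Theorem \ref{thm_point}]
For the lower bound, we use the event $E_1$ from Section \ref{sec_low}. Since $b_n/\sqrt n\to\infty$, the box $Q^{(3)}$ lies in the interior of $\La_{b_n}$ for large $n$. Independently of $E_1$, the vertex $y$ belongs to the infinite cluster of $\mathbb H$ with probability $\theta_{\mathbb H}$. If both events occur, then $n\le D(0,\partial\La_{b_n})<\infty$. Hence, the lower bound follows from \eqref{eq_E1} by letting $\kappa\downarrow0$.

For the upper bound, put $Q_+:=[1,b_n]\times[-b_n,b_n]$ and $Q_-:=-Q_+$. A shortest open path from $0$ to $\partial\La_{b_n}$ stays in $\La_{b_n}$. Its first and last vertices in any cluster $\CC$ of $Q_\pm$ lie on $\partial Q_\pm$, so that it has at most $\operatorname{sp}(\CC)$ edges in $\CC$. Consequently, if $D(0,\partial\La_{b_n})$ is finite, then it is at most $\xi(Q_-)+\xi(Q_+)+Cb_n$. The two scores are independent, and \eqref{eq_box} gives
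\[
\P\big(n\le D(0,\partial\La_{b_n})<\infty\big)\le(n+1)\exp(Cb_n-\la n).
\]
Since $b_n=o(n)$, this completes the proof.
\end{proof}

\end{document}
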